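\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\EVP}{EVP}
\newcommand{\G}{\mathit{\Gamma}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\etop}{\chi_e^{\mathrm{top}}}
\newcommand{\eorb}{\chi_e^{\mathrm{orb}}}
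\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title[The twisted Selberg zeta function and the convex core]{The divisor of the twisted Selberg zeta function via a determinant on the convex core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the factorization formula of Doll and Pohl for the Selberg zeta function of a geometrically finite hyperbolic orbisurface of infinite area with a finite-dimensional unitary twist. Replacing the ends by their explicit Dirichlet-to-Neumann data turns the eigenvalue equation into a Hilbert--Schmidt perturbation of the identity. Its regularized determinant detects the resonances with their multiplicities, and it can be compared with the zeta function in the region where the Euler product converges. The proof uses neither a scattering matrix nor a functional equation.
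\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finitely generated Fuchsian group, possibly with elliptic elements, such that the orbisurface $X=\G\backslash\h$ has infinite area. Let $\chi\colon\G\to\mathrm U(V)$ be a unitary representation of finite dimension~$n$. For $\Rea s>1$ the twisted Selberg zeta function is the absolutely convergent product
\begin{equation}\label{eq:euler}
Z_{X,\chi}(s)=\prod_{[g]}\prod_{k=0}^\infty\det\bigl(1-\chi(g)e^{-(s+k)\ell(g)}\bigr),
\end{equation}
where $[g]$ runs through the primitive hyperbolic conjugacy classes and $\ell(g)$ is the translation length.

Doll and Pohl~\cite{DP} determined the divisor of this function, and the purpose of this article is a simpler proof of their theorem. In its statement, $\PP_{X,\chi}$ is the Weierstrass product of the resonances, $n_p$ and $n_d$ are the degrees of singularity of $\chi$ at the cusps and at disk ends, and $\etop$ and $\eorb$ are the topological and the orbifold Euler characteristic of~$X$. All definitions are given in Section~\ref{sec:objects}.

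\begin{theorem}[Doll--Pohl]\label{thm:main}
The function $Z_{X,\chi}$ extends meromorphically to~$\C$, and there is a polynomial $p$ of degree at most~$2$ such that
\begin{align*}
Z_{X,\chi}(s)&=e^{p(s)}\,G_{X^\wedge,\chi}(s)\,G_\infty(s)^{-n\etop}\,
\frac{\Gamma(s-\frac12)^{n_p}}{\Gamma(s+\frac12)^{n_d}}\,\PP_{X,\chi}(s)\\
&=e^{p(s)}\,\Gamma_{X^\wedge,\chi}(s)\,G_\infty(s)^{-n\eorb}\,
\frac{\Gamma(s-\frac12)^{n_p}}{\Gamma(s+\frac12)^{n_d}}\,\PP_{X,\chi}(s).
\end{align*}
The functions $G_\infty$ and $G_{X^\wedge,\chi}$ are entire, and their zeros lie in $-\N_0$.
\end{theorem}

We add a few comments on earlier work and on the proof.

\begin{itemize}
\item For torsion-free groups and trivial twist, the meromorphic continuation is due to Guillop\'e~\cite{Gui}. The divisor was found by Patterson and Perry~\cite{PP} in the absence of cusps, and by Borthwick, Judge and Perry~\cite{BJP} in their presence. To our knowledge, the only proof of Theorem~\ref{thm:main} so far is that of~\cite{DP}, which follows~\cite{BJP}. It rests on the factorization of the relative scattering determinant~\cite{GZ97,DFP2}. It also needs $0$-traces of the continued resolvent, a functional equation, a residue computation at $s=\frac12$, and resolvent bounds in the critical strip for a Phragm\'en--Lindel\"of argument.

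\item The proof given here has none of these steps. We eliminate the funnels and the constant terms in the cusps by solving ordinary differential equations. This leaves an operator $T(s)$ on the convex core whose dependence on $s$ is explicit on all of~$\C$. The divisor of its determinant $D(s)$ is read off from $T(s)^{-1}$, which is a compression of the resolvent. Stirling's formula shows that $D$ has finite order. Finally, one trace computation for real $s>1$ relates $D$ to $Z_{X,\chi}$.

\item We use no result of \cite{DP}, \cite{DFP2} or~\cite{BJP}. From~\cite{DFP} we take the existence of the resonances and the bound on their number, without which $\PP_{X,\chi}$ is not defined (Theorem~\ref{thm:DFP}). The other inputs are textbook facts on Fuchsian groups, special functions and operator determinants.

\item The individual tools are known. Expressing a relative determinant through Dirichlet-to-Neumann data is the idea of the gluing formulas of Burghelea, Friedlander and Kappeler~\cite{BFK} and Carron~\cite{Car}. Such data were related to Selberg zeta functions by Guillarmou and Guillop\'e~\cite{GG}, and to resonances of surfaces with cusps by Levitin and Strohmaier~\cite{LS}. Cutting only the constant term of a cusp goes back to Lax and Phillips~\cite{LP} and Colin de Verdi\`ere~\cite{CdV}; see also the black box formalism of~\cite{SZ}. The funnel equation was analyzed in~\cite{GZ95}. Subtracting the free Green function is Patterson's device~\cite{Pat}, and the orbital integrals are Selberg's~\cite{Sel,Fis}. Third logarithmic derivatives are used as in~\cite{CV}, and the degree of $p$ is bounded by letting $s\to+\infty$, as in~\cite{BJP,DP}.
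\end{itemize}

\subsection*{Structure of the article}
Section~\ref{sec:objects} fixes the notation and reduces Theorem~\ref{thm:main} to a statement about $Z_{X,\chi}'/Z_{X,\chi}$ on $(1,\infty)$. Section~\ref{sec:models} treats the ends and the elementary groups. The determinant is constructed in Section~\ref{sec:det} and compared with the zeta function in Section~\ref{sec:traces}. Section~\ref{sec:proof} concludes the proof.

\section{Fundamental objects}\label{sec:objects}

We mostly drop $X$ and $\chi$ from the notation. We write $\lambda(s)=s(1-s)$, $\ang{s}=(1+|s|^2)^{1/2}$ and $\psi=\Gamma'/\Gamma$.

\subsection{Resonances}
A \emph{section} is a function $u\colon\h\to V$ with $u(gz)=\chi(g)u(z)$ for all $g\in\G$. All function spaces on $X$ are spaces of sections. The Laplacian $\Delta\ge0$ is self-adjoint on $L^2(X)$ with form domain $H^1(X)$. We put $R(s)=(\Delta-\lambda(s))^{-1}$ for $\Rea s>1$.

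\begin{thm}[{\cite[Theorems A and B]{DFP}}]\label{thm:DFP}
The family $R(s)\colon L^2_{\mathrm{cpt}}(X)\to L^2_{\mathrm{loc}}(X)$ extends meromorphically to~$\C$. The rank $m_X(\mu)$ of its residue at any point $\mu$ is finite, and $\sum_{|\mu|\le r}m_X(\mu)=O(r^2)$ as $r\to\infty$.
\end{thm}

The poles are the \emph{resonances}, $m_X$ is their multiplicity, and
\[
\PP(s)=s^{m_X(0)}\prod_{\mu\ne0}\Bigl(\bigl(1-\tfrac s\mu\bigr)\exp\bigl(\tfrac s\mu+\tfrac{s^2}{2\mu^2}\bigr)\Bigr)^{m_X(\mu)}.
\]

\subsection{Degrees of singularity and Euler characteristics}
For each cusp choose one generator $g$ of its stabilizer, and let $n_p$ be the sum over the cusps of $\dim\ker(\chi(g)-1)$. Set $n_d=n_p$ if $\G$ is generated by a parabolic element, and $n_d=0$ otherwise. Let $q_\xi$ denote the order of an orbifold point $\xi$. Then $\etop$ is the Euler characteristic of the underlying surface, and $\eorb=\etop-\sum_\xi(1-1/q_\xi)$.

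\subsection{Special functions}
With the Barnes function $G$ we put $G_\infty(s)=(2\pi)^{-s}G(s)G(s+1)$. This function is entire, and its zeros are the points $-m$, $m\in\N_0$, with order $2m+1$.

Let $\xi$ be an orbifold point of order $q$, and let $g_\xi\in\G$ be the rotation by $2\pi/q$ about a lift of $\xi$. Write the $n$ eigenvalues of $\chi(g_\xi)$ as $e^{2\pi i\alpha/q}$, with $\alpha$ in a multiset $\EVP(\xi)$. For $m\in\N_0$ let $N_q(\alpha,m)$ be the number of integers $l\equiv\alpha\bmod q$ with $|l|\le m$, and set
\[
c_\xi(m)=\sum_{\alpha\in\EVP(\xi)}\Bigl(N_q(\alpha,m)-\frac{2m+1}{q}\Bigr),\qquad c(m)=\sum_\xi c_\xi(m).
\]
The sequence $c_\xi$ has period $q$. On $\C\setminus(-\infty,0]$ define
\[
\Gamma_{X^\wedge,\chi}(s)=\prod_\xi\prod_{m=0}^{q_\xi-1}\Gamma\Bigl(\frac{s+m}{q_\xi}\Bigr)^{c_\xi(m)},\qquad
G_{X^\wedge,\chi}=G_\infty^{\,n(\etop-\eorb)}\,\Gamma_{X^\wedge,\chi},
\]
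with the branches that are positive on $(0,\infty)$. The logarithmic derivative of $G_{X^\wedge,\chi}$ has at most simple poles, located at the points $-m$. By periodicity its residues are $\sum_\xi\sum_\alpha(2m+1-N_{q_\xi}(\alpha,m))\in\N_0$. Hence $G_{X^\wedge,\chi}$ is entire with zeros in $-\N_0$. The two products in Theorem~\ref{thm:main} agree by definition. We denote them, without the factor $e^p$, by~$\Xi$.

\subsection{Divisors}
By a \emph{divisor} we mean a formal sum $\mathfrak d=\sum d_\mu[\mu]$ with real coefficients, supported in $\Rea\mu\le1$, such that $\sum_{|\mu|\le r}|d_\mu|=O(r^2)$. With $\RR=\sum m_X(\mu)[\mu]$ we have
\begin{equation}\label{eq:divXi}
\dv\Xi=\RR-\sum_{m\ge0}\bigl(n\eorb(2m+1)+c(m)\bigr)[-m]
+\dv\frac{\Gamma(s-\frac12)^{n_p}}{\Gamma(s+\frac12)^{n_d}}.
\end{equation}
Put $\Sigma_{\mathfrak d}(s)=2\sum d_\mu(s-\mu)^{-3}$. For a smooth function $\phi$ on $(1,\infty)$ we write
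\[
\phi\sim\mathfrak d\qquad\text{if $\phi''-\Sigma_{\mathfrak d}$ is a polynomial.}
\]
This relation is linear, and polynomials are $\sim0$. If $f$ is a quotient of entire functions of finite order whose zeros form divisors, then $f'/f\sim\dv f$ by Hadamard's theorem.

\begin{lemma}\label{lem:reduction}
If $Z'/Z\sim\dv\Xi$, then Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
The Weierstrass products for $\PP$, $G$ and $1/\Gamma$ give $(\Xi'/\Xi)''=\Sigma_{\dv\Xi}$. Hence $Z=e^p\,\Xi$ on $(1,\infty)$ for a polynomial $p$, and this identity continues $Z$ to~$\C$. As $s\to+\infty$, we have $(Z'/Z)''\to0$ by~\eqref{eq:euler} and $\Sigma_{\dv\Xi}\to0$ by dominated convergence. Therefore $p'''=0$.
\end{proof}

\subsection{Polar degrees}
Let $\mathcal A(s)$ be a meromorphic family of operators with principal part $\sum_{k\ge1}\mathcal A_k(s-s_0)^{-k}$ at $s_0$. Its \emph{polar degree} $\deg_{s_0}\mathcal A$ is the rank of the block matrix $(\mathcal A_{i+k+1})_{i,k\ge0}$. Equivalently, it is the dimension of the space of principal parts of $\mathcal A(s)f(s)$ with $f$ holomorphic. Thus it does not increase when $\mathcal A$ is multiplied on either side by a holomorphic family. It is additive in direct sums, and for a scalar function it is the order of the pole.

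\begin{thm}[Gohberg--Sigal {\cite{GS}, \cite[Appendix C]{DZ}}]\label{thm:GS}
Let $\mathcal A-1$ be a meromorphic family on $\C$ of trace class operators with principal parts of finite rank, and let $\mathcal A$ be invertible at some point. Then $\mathcal A^{-1}$ and $\det\mathcal A$ are meromorphic, and near any $s_0$,
\[
\mathcal A(s)=U_1(s)\Bigl(1+\sum\nolimits_l\bigl((s-s_0)^{k_l}-1\bigr)P_l\Bigr)U_2(s).
\]
Here $U_1,U_2$ are holomorphic and invertible, the $P_l$ are finitely many mutually disjoint projections of rank one, and the $k_l$ are integers with sum $\ord_{s_0}\det\mathcal A$.
\end{thm}

Separating the positive from the negative exponents gives
\begin{equation}\label{eq:GS}
\ord_{s_0}\det\mathcal A=\deg_{s_0}\mathcal A^{-1}-\deg_{s_0}\mathcal A.
\end{equation}

\section{Model cases and geometric decomposition}\label{sec:models}

\subsection{Funnels}
Let $h\in\G$ be hyperbolic with translation length $\ell$. In Fermi coordinates along its axis, the metric is $dr^2+\cosh^2r\,dt^2$ and $h$ acts by $t\mapsto t+\ell$. The half $\{r>0\}$ of the cylinder $C=\ang h\backslash\h$ is a \emph{funnel}.

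The sections over $\{r=0\}$ have the orthonormal basis $\ell^{-1/2}e^{i\omega t}v$, where $v$ runs through an orthonormal eigenbasis of $\chi(h)$ and $\omega$ through the real solutions of $\chi(h)v=e^{i\omega\ell}v$. We call these modes \emph{channels} and index them by $j$. Their frequencies $\omega_j$ form $n$ arithmetic progressions. On the coefficient $u_j(r)$ of a section $u$, the Laplacian acts as
\begin{equation}\label{eq:L}
L_j=-w^{-1}\partial_r\,w\,\partial_r+\omega_j^2w^{-2}\quad\text{in }L^2(w\,dr),\qquad w=\cosh r.
\end{equation}
For $s>1$ let $e_j=e_j(s,\cdot)$ be the solution of $L_je_j=\lambda(s)e_j$ that is square-integrable on $(0,\infty)$ and equals $1$ at $r=0$. Put $\Lambda_j(s)=-\partial_re_j(s,0)$. Green's formula gives
\begin{equation}\label{eq:green}
\begin{aligned}
\Lambda_j(s)&=\int_0^\infty\bigl(|\partial_re_j|^2+\omega_j^2w^{-2}|e_j|^2-\lambda(s)|e_j|^2\bigr)w\,dr>0,\\
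\Lambda_j'(s)&=(2s-1)\|e_j\|^2.
\end{aligned}
\end{equation}
The function $e_j$ is a multiple of $w^{-s}\,{}_2F_1\bigl(\frac{s+i\omega_j}2,\frac{s-i\omega_j}2;s+\frac12;w^{-2}\bigr)$. Gauss's connection formula at the argument $1$ therefore yields
\begin{equation}\label{eq:Lambda}
\Lambda_j(s)=\nu(s+i\omega_j)\,\nu(s-i\omega_j),\qquad \nu(z)=\sqrt2\,\frac{\Gamma(\frac{z+1}2)}{\Gamma(\frac z2)}.
\end{equation}
So $\Lambda_j$ is meromorphic on $\C$. The zeros and the poles of all $\Lambda_j$ form the divisors
\[
\ff_+=\sum_{j,\pm}\ \sum_{m\ge0\text{ even}}[-m\pm i\omega_j]\qquad\text{and}\qquad
\ff_-=\sum_{j,\pm}\ \sum_{m\ge1\text{ odd}}[-m\pm i\omega_j],
\]
respectively. The zeta function $Z_C(s)=\prod_\pm\prod_{k\ge0}\det(1-\chi(h)^{\pm1}e^{-(s+k)\ell})$ of the cylinder is entire with $\log|Z_C|\lesssim\ang s^2$, and
\begin{equation}\label{eq:ZC}
\dv Z_C=\ff_++\ff_-.
\end{equation}

\begin{lemma}\label{lem:stirling}
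Let $\delta>0$. If $s$ has distance at least $\delta$ from the poles of $\Lambda_j$, then
\[
\bigl|\Lambda_j(s)-|\omega_j|\bigr|\lesssim_\delta\ang s^2/\ang{\omega_j},
\]
uniformly in $j$. Moreover, $\sum_j\Lambda_j'/\Lambda_j\sim\ff_+-\ff_-$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_j$. By Stirling's formula, $\nu(z)=\sqrt z\,\bigl(1-\frac1{4z}+O(|z|^{-2})\bigr)$ for $|z|\ge1$ and $|\arg z|\le\frac34\pi$. For $|\omega|\ge2\ang s$ this gives
\[
\Lambda_j(s)=\sqrt{\omega^2+s^2}\,\Bigl(1-\frac{s}{2(\omega^2+s^2)}+O(\omega^{-2})\Bigr)=|\omega|+O\bigl(\ang s^2/|\omega|\bigr).
\]
Together with $\nu(z)=\nu(1-z)\tan\frac{\pi z}2$, it also gives $\nu(z)=O_\delta(\ang z^{1/2})$ at distance at least $\delta$ from the poles of $\nu$. For $|\omega|\le2\ang s$ we thus have $\Lambda_j(s)=O_\delta(\ang s)$, which suffices.

By Cauchy's estimate, $\Lambda_j'/\Lambda_j=O(\ang{\omega_j}^{-2})$ locally uniformly in $\Rea s>0$. So the series may be differentiated termwise, and $(\Lambda_j'/\Lambda_j)''=\Sigma_{\dv\Lambda_j}$ by~\eqref{eq:Lambda}.
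\end{proof}

Let $f_N$ and $f_D$ solve $L_jf=\lambda(s)f$ with Cauchy data $(1,0)$ and $(0,1)$ at $r=0$. They are entire in $s$, and $e_j=f_N-\Lambda_jf_D$. With $r_<=\min(r,r')$ and $r_>=\max(r,r')$, the Green functions of $L_j$ on $(0,\infty)$ for the Neumann and the Dirichlet condition are
\begin{equation}\label{eq:ND}
\Lambda_j^{-1}f_N(r_<)\,e_j(r_>)\qquad\text{and}\qquad f_D(r_<)\,e_j(r_>).
\end{equation}

\subsection{Multiplicities of resonances}

\begin{lemma}\label{lem:mult}
Suppose that $X$ contains a funnel, and let $U\subseteq X$ be non-empty, open and relatively compact. Then for every $s_0\in\C$,
\[
m_X(s_0)=\deg_{s_0}(1_UR\,1_U)=\deg_{s_0}R.
\]
\end{lemma}

\begin{proof}
Let $R_k$ be the coefficient of $(s-s_0)^{-k}$ in $R(s)$, and let $N$ be the order of the pole. On $C_c^\infty(X)$, the operator $R(s)$ inverts $\Delta-\lambda(s)$ from both sides. Hence, for polynomials $P$ and $\tilde P$,
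\begin{equation}\label{eq:res}
P(\Delta)R_1\tilde P(\Delta)=\Res_{s=s_0}P(\lambda(s))\tilde P(\lambda(s))R(s).
\end{equation}
In particular, $(\Delta-\lambda(s_0))^N$ annihilates $R_1$ from either side. The kernel of the finite rank operator $R_1$ is therefore real-analytic in each variable, and restriction to $U\times U$ preserves its rank. This shows that
\[
m_X(s_0)\le\deg_{s_0}(1_UR\,1_U)\le\deg_{s_0}R.
\]

If $s_0\ne\frac12$, then $\lambda$ is a local coordinate at $s_0$. So there are polynomials $P_k$ with $P_k(\lambda(s))=(s-s_0)^k+O((s-s_0)^N)$. By~\eqref{eq:res}, $R_{i+k+1}=P_i(\Delta)R_1P_k(\Delta)$, and hence $\deg_{s_0}R\le m_X(s_0)$.

If $s_0=\frac12$, it suffices to show that $N\le1$. Let $s\to\frac12$ along the ray $\arg(s-\frac12)=\frac\pi4$. By the spectral theorem, $(s-\frac12)^2R(s)$ tends strongly to the projection onto $\ker(\Delta-\frac14)$. For $u$ in this kernel, the functions $f=w^{1/2}u_j$ in the funnel lie in $L^2(dr)$ and solve $f''=(\omega_j^2+\frac14)w^{-2}f$. Every non-zero solution of this equation is asymptotic to a non-zero affine function. So $u$ vanishes on the funnel, and by analyticity $u=0$. Thus $N\le1$.
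\end{proof}

\subsection{Elementary groups}

\begin{prop}\label{prop:elementary}
Theorem~\ref{thm:main} holds for elementary $\G$.
\end{prop}

\begin{proof}
There are four types of groups. In each case $Z$ is entire of finite order, so by Lemma~\ref{lem:reduction} we only need to compare $\dv Z$ with~\eqref{eq:divXi}.

\emph{Finite cyclic groups of order $q\ge1$.} Here $Z=1$ and $\eorb=1/q$. The poles of the scalar resolvent of $\h$ are the points $-m$, $m\in\N_0$. In polar coordinates, the range of the residue at $-m$ has a basis $f_{m,l}(r)e^{il\phi}$, $|l|\le m$; see \cite[Section~8.1]{Bor}. We obtain $R$ by tensoring with $V$ and restricting to equivariant functions. Hence $m_X(-m)=\sum_\alpha N_q(\alpha,m)$, which equals $n(2m+1)/q+c(m)$. So $\dv\Xi=0$.

\emph{Parabolic cyclic groups.} Here $Z=1$, $\eorb=0$ and $\dv\Xi=\RR-n_p[\frac12]$. Let the generator be $z\mapsto z+1$. In a Fourier mode of frequency $\omega\ne0$, the Green function $\sqrt{yy'}\,I_{s-1/2}(|\omega|y_<)K_{s-1/2}(|\omega|y_>)$ is entire in $s$. In each of the $n_p$ constant modes it is $y_<^sy_>^{1-s}/(2s-1)$, with a residue of rank one at $\frac12$. So $\dv\Xi=0$.

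\emph{Hyperbolic cyclic groups.} Here $Z=Z_C$ and $\dv\Xi=\RR$. Each channel splits into even and odd functions of $r$, that is, into a Neumann and a Dirichlet problem. Up to entire kernels, the Green functions~\eqref{eq:ND} are $\Lambda_j^{-1}f_N\otimes f_N$ and $-\Lambda_jf_D\otimes f_D$. Their polar degrees are the orders of the zeros and of the poles of $\Lambda_j$. By Lemma~\ref{lem:mult} and~\eqref{eq:ZC}, $\RR=\ff_++\ff_-=\dv Z$.

\emph{Infinite dihedral groups $\ang{h,S}$ with $S(r,t)=(-r,-t)$.} Here $\eorb=0$. As $h$ is conjugate to $h^{-1}$, we have $Z(s)=\prod_k\det(1-\chi(h)e^{-(s+k)\ell})$ and $Z^2=Z_C$. A section on $C$ descends to $X$ if and only if $u(-r,\cdot)=\iota u(r,\cdot)$, where $(\iota f)(t)=\chi(S)f(-t)$. So the $(+1)$-eigenspace of the involution $\iota$ carries Neumann problems, and the $(-1)$-eigenspace carries Dirichlet problems. Since $\iota$ exchanges the frequencies $\pm\omega$, both kinds occur equally often for each $|\omega|>0$. For $\omega=0$ their numbers differ by the trace $\tau$ of $\chi(S)$ on $\ker(\chi(h)-1)$. As in the previous case we obtain
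\[
\RR=\tfrac12(\ff_++\ff_-)+\tau\sum_{m\ge0}(-1)^m[-m].
\]
There are two orbifold points, fixed by $S$ and $Sh$, and $N_2(\alpha,m)-\frac{2m+1}2=\frac12(-1)^{m+\alpha}$. Thus $c(m)=\frac12(-1)^m\tr\bigl(\chi(S)(1+\chi(h))\bigr)$. Since $\chi(S)$ maps the $\zeta$-eigenspace of $\chi(h)$ to the $\bar\zeta$-eigenspace, only $\zeta=1$ contributes to this trace, and $c(m)=(-1)^m\tau$. Hence $\dv\Xi=\frac12(\ff_++\ff_-)=\dv Z$.
\end{proof}

\subsection{Geometric decomposition}\label{sec:decomp}
\mbox{}

\begin{center}
\framebox{In the rest of the article, $\G$ is non-elementary. In particular, $n_d=0$.}
\end{center}

\medskip
We have $X=K\sqcup F$, where $F$ is a non-empty finite union of funnels and $K$ is the convex core. The core has geodesic boundary and contains the cusps and the orbifold points. By the Gauss--Bonnet theorem its area is $-2\pi\eorb$. From now on, $\ff_\pm$ denotes the sum, and $Z_C$ the product, over all funnels.

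Fix $a\ge1$ so large that the cusp neighborhoods $\{y\ge a\}/\ang{z\mapsto z+1}$ are embedded, disjoint and contained in the interior of $K$. In them we use the coordinate $r=\log(y/a)$. The constant Fourier modes on $\{r>0\}$, normalized on $\{r=0\}$, provide $n_p$ further channels. For these \emph{cusp channels}, \eqref{eq:L} and~\eqref{eq:green} hold with
\[
w=e^{-r},\qquad\omega_j=0,\qquad e_j=e^{(1-s)r},\qquad\Lambda_j(s)=s-1.
\]
We write $\sum^{\mathrm f}$ and $\sum^{\mathrm c}$ for sums over the funnel channels and the cusp channels, and $\sum_j$ for sums over both.

Let $\Pi$ be the orthogonal projection in $L^2(X)$ that deletes all channel components. It restricts a section to $K$ and removes the constant terms above $y=a$. For $u\in H^1(X)$,
\begin{equation}\label{eq:split}
\begin{aligned}
\|u\|^2&=\|\Pi u\|^2+\sum_j\int_0^\infty|u_j|^2w\,dr,\\
\|\nabla u\|^2&=\mathcal E(\Pi u)+\sum_j\int_0^\infty\bigl(|u_j'|^2+\omega_j^2w^{-2}|u_j|^2\bigr)w\,dr,
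\end{aligned}
\end{equation}
where $\mathcal E$ is the Dirichlet integral over $K$ cut along the horocycles $y=a$.

\section{A determinant on the convex core}\label{sec:det}

\subsection{Elimination of the channels}
For $s>1$, the form
\[
\ang{u,v}_s=\ang{\nabla u,\nabla v}-\lambda(s)\ang{u,v}
\]
is an equivalent inner product on $H^1(X)$. The closed subspace $H_0=H^1(X)\cap\ker\Pi$ is the sum of the Dirichlet form domains of the operators $L_j$. Its orthogonal complement $\HH_s$ for $\ang{\cdot,\cdot}_s$ thus consists of those $u$ with $u_j=u_j(0)\,e_j(s,\cdot)$ for all $j$. By \eqref{eq:split} and~\eqref{eq:green},
\begin{equation}\label{eq:form}
\ang{u,u}_s=\mathcal E(\Pi u)-\lambda(s)\|\Pi u\|^2+\sum_j\Lambda_j(s)|u_j(0)|^2\qquad(u\in\HH_s).
\end{equation}

We work in the fixed Hilbert space $\HH=\HH_2$ with inner product $\ang{\cdot,\cdot}_2$. Define $J\colon\HH\to L^2(X)$ by $Ju=\Pi u$, and $\gamma_j\colon\HH\to\C$ by $\gamma_ju=u_j(0)$. The map $J$ is injective because $\HH\cap H_0=0$. The $\gamma_j$ are linearly independent, because finitely many values $u_j(0)$ can be prescribed in $H^1(X)$ and do not change modulo $H_0$. By~\eqref{eq:form} and Lemma~\ref{lem:stirling},
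\begin{equation}\label{eq:gamma}
\|\gamma_j\|^2\le1/\Lambda_j(2)\lesssim1/\ang{\omega_j}.
\end{equation}
For $s\in\C$ outside the support of $\ff_-$ we set $T(s)=1+A(s)+M(s)$, where
\[
A(s)=(\lambda(2)-\lambda(s))\,J^*J,\qquad M(s)=\sum_j\bigl(\Lambda_j(s)-\Lambda_j(2)\bigr)\gamma_j^*\gamma_j.
\]

\begin{lemma}\label{lem:schatten}
The operator $J^*J$ is Hilbert--Schmidt. The family $M$ is meromorphic in the trace class with principal parts of finite rank. At distance at least $\delta$ from the support of $\ff_-$ it satisfies $\|M(s)\|_1\lesssim_\delta\ang s^2$.
\end{lemma}

\begin{proof}
The claims on $M$ follow from \eqref{eq:gamma} and Lemma~\ref{lem:stirling}, since $\sum_j\ang{\omega_j}^{-2}<\infty$ and only finitely many $\Lambda_j$ have a pole in any bounded set.

For $u\in\HH$ we have $\ang{u,u}_2\ge\mathcal E(Ju)+2\|Ju\|^2$. Cut $K$ along the horocycles $r=0,1,2,\dots$ and impose Neumann conditions. By the min-max principle it suffices to show that the resulting eigenvalues $\mu$ of $\mathcal E$ on the range of $\Pi$ satisfy $\sum(2+\mu)^{-2}<\infty$. On the compact piece below $y=a$ this follows from Weyl's law. On a collar $i<r<i+1$, only modes of frequency $\omega\ne0$ occur, and their energy is $\int(|f'|^2+\omega^2e^{2r}|f|^2)e^{-r}dr$. The $k$th eigenvalue of such a mode, counted from $k=0$, is at least $k^2+\omega^2e^{2i}$. The frequencies lie in finitely many arithmetic progressions, so the sum of $(k^2+\omega^2e^{2i})^{-2}$ over $i,k\ge0$ and $\omega\ne0$ converges.
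\end{proof}

For $s>1$ let $E(s)\colon\HH\to\HH_s$ be the projection along $H_0$. It is an isomorphism that preserves $\Pi u$ and all $u_j(0)$. Let $R^{\Dir}(s)$ be the direct sum of the Dirichlet resolvents of the $L_j$, extended by $0$ on the range of $\Pi$.

\begin{lemma}\label{lem:krein}
For $s>1$ the operator $T(s)$ is positive and invertible. With $E(s)$ regarded as a map into $L^2(X)$,
\[
R(s)=R^{\Dir}(s)+E(s)T(s)^{-1}E(s)^*.
\]
In particular, $\Pi R(s)\Pi=JT(s)^{-1}J^*$.
\end{lemma}

\begin{proof}
Subtracting \eqref{eq:form} at $2$ from \eqref{eq:form} at $s$ and polarizing gives
\[
\ang{E(s)u,E(s)v}_s=\ang{T(s)u,v}_2\qquad(u,v\in\HH).
\]
This proves the first claim. The section $u=R(s)f$ is characterized by $\ang{u,v}_s=\ang{f,v}$ for all $v\in H^1(X)$. Write $u=u_0+E(s)u_1$ with $u_0\in H_0$ and $u_1\in\HH$. Testing with $v\in H_0$ gives $u_0=R^{\Dir}(s)f$, and testing with $v\in\HH_s$ gives $T(s)u_1=E(s)^*f$.
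\end{proof}

\subsection{The determinant and its divisor}
By Lemma~\ref{lem:schatten}, the family $Te^{-A}=(1+A)e^{-A}+Me^{-A}$ satisfies the hypotheses of Theorem~\ref{thm:GS}; it is the identity at $s=2$. We define the meromorphic function
\[
D(s)=\det\bigl(T(s)e^{-A(s)}\bigr).
\]

\begin{prop}\label{prop:D}
We have $\dv D=\RR-\ff_-$ and $D'/D\sim\RR-\ff_-$.
\end{prop}

\begin{proof}
Fix $s_0\in\C$. Since $e^{-A}$ is holomorphic and invertible, \eqref{eq:GS} gives
\[
\ord_{s_0}D=\deg_{s_0}T^{-1}-\deg_{s_0}T.
\]
As the $\gamma_j$ are linearly independent, $\deg_{s_0}T=\sum_j\deg_{s_0}\Lambda_j$. This is the coefficient of $[s_0]$ in $\ff_-$.

The identity $JT^{-1}J^*=\Pi R\Pi$ persists on $L^2_{\mathrm{cpt}}(X)$ under meromorphic continuation. The map $J$ is injective, so $J^*L^2_{\mathrm{cpt}}(X)$ is dense in $\HH$. Therefore $\deg_{s_0}T^{-1}=\deg_{s_0}(\Pi R\Pi)$. For a non-empty open set $U$ in the part of $K$ below $y=a$ we have $\Pi1_U=1_U$, and hence
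\[
\deg_{s_0}(1_UR\,1_U)\le\deg_{s_0}(\Pi R\Pi)\le\deg_{s_0}R.
\]
By Lemma~\ref{lem:mult}, all three numbers equal $m_X(s_0)$. This proves the first claim.

For a Hilbert--Schmidt operator $B$, the number $\det_2(1+B)=\det((1+B)e^{-B})$ depends continuously on $B$ and has modulus at most $\exp(\frac12\|B\|_2^2)$; see \cite[Chapter~9]{Sim}. Approximating $A$ and $M$ by operators of finite rank shows that $D=\det_2(T)\,e^{\tr M}$. So Lemma~\ref{lem:schatten} gives $\log|D(s)|\lesssim_\delta\ang s^4$ at distance at least $\delta$ from the support of $\ff_-$.

The points of this support have odd real parts, and their imaginary parts lie in finitely many arithmetic progressions. Hence there are $\delta>0$ and $t_k\in[k,k+1]$ such that the boundaries of the rectangles $|\Rea s|\le2k$, $|\Ima s|\le t_k$ keep distance $\delta$ from it. Let $\PP_-$ be the Weierstrass product of genus~$2$ with divisor $\ff_-$. Then $D\PP_-$ is entire, and the maximum principle on these rectangles shows that it has finite order. The second claim now follows from Hadamard's theorem.
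\end{proof}

\section{Regularized traces}\label{sec:traces}

Throughout this section $s>1$ is real, and ``const'' denotes quantities independent of~$s$. The Green function of $\h$ is $\kappa_s(z,z')=\frac1{2\pi}Q_{s-1}(\cosh d(z,z'))$, where $Q$ is the Legendre function of the second kind. In terms of $\varrho=\sinh\frac12d(z,z')$, the standard integral for $Q$ reads
\begin{equation}\label{eq:kappa}
\kappa_s(\varrho)=\frac1{4\pi}\int_0^\infty e^{-(s-\frac12)t}\,(v^2-\varrho^2)_+^{-1/2}\,dt,\qquad v=\sinh\tfrac t2.
\end{equation}
Thus $\kappa_s$ is positive, of size $O(|\log\varrho|)$ at $0$, and of size $O(\varrho^{-2s})$ at infinity. The difference $\kappa_s-\kappa_2$ is continuous at $\varrho=0$, with value $\frac1{2\pi}(\psi(2)-\psi(s))$.

The kernel of $R(s)$ is the Poincar\'e series $\sum_{g\in\G}\chi(g)\kappa_s(z,gz')$. We put
\[
\varphi_s(z)=\sum_{g\ne1}\tr\chi(g)\,\kappa_s(z,gz).
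\]
Let $X_Y$ and $K_Y$ arise from $X$ and $K$ by removing the parts $y>Y$ of the cusps, and set
\[
\Phi(s)=\lim_{Y\to\infty}\Bigl((2s-1)\int_{X_Y}\varphi_s-n_p\log\frac Ya\Bigr).
\]

\subsection{Relation to the Selberg zeta function}
The following is the classical evaluation of the orbital integrals in the trace formula. We include the computation.

\begin{prop}\label{prop:geometric}
The limit $\Phi(s)$ exists, and
\[
\Phi(s)=\frac{Z'}{Z}(s)+\Psi(s)+n_p\Bigl(\frac1{2s-1}-\psi\bigl(s+\tfrac12\bigr)\Bigr)+\mathrm{const},
\]
where $\Psi(s)=\int_0^\infty e^{-st}\sum_{m\ge0}c(m)e^{-mt}\,dt$.
\end{prop}

\begin{proof}
Let $\h_Y$ be the preimage of $X_Y$ in $\h$, and let $\G_g$ be the centralizer of $g$. After unfolding, the conjugacy class of $g$ contributes $\tr\chi(g)\int_{\G_g\backslash\h_Y}\kappa_s(z,gz)$ to $\int_{X_Y}\varphi_s$. Since $\kappa_s>0$, the formulas below for the trivial twist justify all rearrangements. For hyperbolic and elliptic classes we may let $Y\to\infty$ at once, and we put $I(g)=(2s-1)\int_{\G_g\backslash\h}\kappa_s(z,gz)$.

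\emph{Hyperbolic classes.} Let $g=h^k$ with $h$ primitive of length $\ell$ and $k\ge1$, and put $\sigma=\sinh\frac{k\ell}2$. At distance $|r|$ from the axis, $\varrho=\sigma\cosh r$, and the area element is $\ell\,d(\sinh r)$. The integral of $(v^2-\varrho^2)_+^{-1/2}$ is $\pi\ell/\sigma$ for $t>k\ell$ and $0$ for $t<k\ell$. By~\eqref{eq:kappa},
\begin{equation}\label{eq:hyp}
I(h^k)=\frac{\ell\,e^{-sk\ell}}{1-e^{-k\ell}}.
\end{equation}
By~\eqref{eq:euler}, these classes together contribute $Z'/Z$.

\emph{Elliptic classes.} Let $g=g_\xi^k$ with $0<k<q=q_\xi$, and put $\theta=\pi k/q$ and $\sigma=\sin\theta$. At distance $r$ from the fixed point, $\varrho=\sigma\sinh r$, and the area element is $\frac{2\pi}q\,d(\cosh r)$. The integral of $(v^2-\varrho^2)_+^{-1/2}$ is $\frac{2\pi}{q\sigma}\arctan\frac v\sigma$. An integration by parts in $t$ and the Fourier series of the Poisson kernel give
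\[
I(g)=\frac1q\int_0^\infty\frac{e^{-st}(1+e^{-t})\,dt}{1-2e^{-t}\cos2\theta+e^{-2t}}
=\frac1q\int_0^\infty e^{-st}\sum_{m\ge0}e^{-mt}\sum_{|l|\le m}e^{-2il\theta}\,dt.
\]
Since $\frac1q\sum_{k=1}^{q-1}\sum_{|l|\le m}e^{2\pi ik(\alpha-l)/q}=N_q(\alpha,m)-\frac{2m+1}q$, these classes contribute~$\Psi$.

\emph{Parabolic classes.} Each cusp gives the classes of $z\mapsto z+k$ with $k\ne0$, for which $\varrho=|k|/(2y)$. The set $\h_Y$ is $\{y\le Y\}$ with further horoballs removed. These lie in $\{y\le a\}$, where $\sum_{k\ne0}\kappa_s(z,z+k)$ is integrable over a period, and they shrink to the empty set as $Y\to\infty$. So we may integrate over $\{y\le Y\}$ at the cost of an error $o(1)$. Each eigenvalue $\zeta$ of the monodromy of the cusp then contributes
\[
(2s-1)\sum_{k\ne0}\zeta^k\int_0^Y\kappa_s\Bigl(\frac{|k|}{2y}\Bigr)\frac{dy}{y^2}
=2(2s-1)\int_0^\infty\kappa_s(\varrho)\sum_{0<|k|\le2Y\varrho}\frac{\zeta^k}{|k|}\,d\varrho.
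\]
By~\eqref{eq:kappa},
\[
\int_0^\infty\kappa_s\,d\varrho=\frac1{4(2s-1)},\qquad
\int_0^\infty\kappa_s\log(2\varrho)\,d\varrho=\frac18\int_0^\infty e^{-(s-\frac12)t}\log v\,dt.
\]
If $\zeta\ne1$, the inner sum converges boundedly to a constant as $Y\to\infty$, and the contribution tends to a constant. If $\zeta=1$, the inner sum minus $2\log(2Y\varrho)$ converges to a constant and is $O(1+|\log\varrho|)$. Up to $\mathrm{const}+o(1)$, the contribution is then
\[
\log Y+\bigl(s-\tfrac12\bigr)\int_0^\infty e^{-(s-\frac12)t}\log v\,dt
=\log Y+\frac1{2s-1}-\psi\bigl(s+\tfrac12\bigr)+\mathrm{const},
\]
where we inserted $\log v=\frac t2-\log2-\sum_{m\ge1}e^{-mt}/m$. The eigenvalue $1$ occurs $n_p$ times in total.
\end{proof}

\subsection{Relation to the determinant}

\begin{prop}\label{prop:spectral}
We have
\[
\frac{D'}D=\Phi+n\eorb(2s-1)\psi(s)+\frac{n_p}{2s-1}
+\frac12\sum\nolimits^{\mathrm f}\frac{\Lambda_j'}{\Lambda_j}-\frac12\frac{Z_C'}{Z_C}+\mathrm{const}\cdot(2s-1).
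\]
\end{prop}

\begin{proof}
Put $W=R(s)-R(2)$ and $\beta_j=\gamma_jT(s)^{-1}\gamma_j^*$. We have
\[
D'/D=\tr(T^{-1}T'-A')=\tr\bigl((T^{-1}-1)A'\bigr)+\tr(T^{-1}M').
\]
Here $A'=(2s-1)J^*J$, and $J(T^{-1}-1)J^*=\Pi W\Pi$ by Lemma~\ref{lem:krein}. Hence
\begin{equation}\label{eq:logD}
\frac{D'}D=(2s-1)\tr(\Pi W\Pi)+\sum\nolimits^{\mathrm c}\beta_j+\sum\nolimits^{\mathrm f}\beta_j\Lambda_j'.
\end{equation}
By the same lemma, the compression of $R-R^{\Dir}$ to the channel $j$ has the kernel $\beta_je_j(r)e_j(r')$. We evaluate~\eqref{eq:logD} with Mercer's theorem: the trace of a semidefinite operator with continuous kernel is the integral of the kernel over the diagonal.

\emph{The funnels.} Consider one funnel, and let $R_C$ be the resolvent of the corresponding cylinder. On $r,r'>0$ its kernel in the channel $j$ is the mean of the two functions~\eqref{eq:ND}. So $R_C-R^{\Dir}$ has the kernel $e_j(r)e_j(r')/(2\Lambda_j)$ in this channel. On the funnel, both $R-R^{\Dir}$ and $R_C-R^{\Dir}$ are non-negative, and their kernels are smooth by elliptic regularity. By~\eqref{eq:green}, $2s-1$ times their traces are the convergent sums $\sum\beta_j\Lambda_j'$ and $\frac12\sum\Lambda_j'/\Lambda_j$.

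On the diagonal, the kernel of the difference $R-R_C$ has the trace $\varphi_s-\varphi_s^C$, where $\varphi_s^C$ is defined like $\varphi_s$ for the cyclic group of the funnel. The function $\varphi_s^C$ is even in $r$. So by~\eqref{eq:hyp}, $2s-1$ times its integral over the funnel is half the logarithmic derivative of the zeta function of the cylinder. Summing over the funnels, we obtain
\begin{equation}\label{eq:funnel}
\sum\nolimits^{\mathrm f}\beta_j\Lambda_j'=(2s-1)\int_F\varphi_s+\frac12\sum\nolimits^{\mathrm f}\frac{\Lambda_j'}{\Lambda_j}-\frac12\frac{Z_C'}{Z_C}.
\end{equation}

\emph{The core.} The operator $W$ is semidefinite and has a continuous kernel, whose trace on the diagonal is $\varphi_s-\varphi_2+\frac n{2\pi}(\psi(2)-\psi(s))$. The number $\tr(\Pi W\Pi)$ is the limit, as $Y\to\infty$, of the trace of $W$ on $L^2(K_Y)$ minus its traces on the cusp channels restricted to $0<r<\log\frac Ya$. In a cusp channel, $R^{\Dir}$ has the kernel $(e^{sr_<}-e^{(1-s)r_<})\,e^{(1-s)r_>}/(2s-1)$. The integral of the kernel of $R(s)$ over the diagonal of this restricted channel is therefore
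\[
\int_0^{\log\frac Ya}\Bigl(\frac1{2s-1}+\Bigl(\beta_j-\frac1{2s-1}\Bigr)e^{(1-2s)r}\Bigr)dr
=\frac{\log\frac Ya+\beta_j-\frac1{2s-1}}{2s-1}+o(1).
\]
Recall that $K$ has area $-2\pi\eorb$ and that $X_Y=K_Y\sqcup F$. The terms that come from $R(2)$ do not depend on $s$, and we find
\begin{multline}\label{eq:core}
(2s-1)\tr(\Pi W\Pi)=\Phi(s)-(2s-1)\int_F\varphi_s-\sum\nolimits^{\mathrm c}\beta_j+\frac{n_p}{2s-1}\\
+n\eorb(2s-1)\psi(s)+\mathrm{const}\cdot(2s-1).
\end{multline}
Inserting \eqref{eq:funnel} and~\eqref{eq:core} into~\eqref{eq:logD} proves the claim.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:elementary} we may assume that $\G$ is non-elementary. We eliminate $\Phi$ from Propositions~\ref{prop:geometric} and~\ref{prop:spectral} and use $\psi(s+\frac12)-\frac2{2s-1}=\psi(s-\frac12)$. On $(1,\infty)$, up to an affine function of $s$, this gives
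\[
\frac{Z'}Z=\Bigl(\frac{D'}D+\frac12\frac{Z_C'}{Z_C}-\frac12\sum\nolimits^{\mathrm f}\frac{\Lambda_j'}{\Lambda_j}\Bigr)
-n\eorb(2s-1)\psi(s)-\Psi(s)+n_p\psi\bigl(s-\tfrac12\bigr).
\]
By Proposition~\ref{prop:D}, \eqref{eq:ZC} and Lemma~\ref{lem:stirling}, the expression in parentheses is
\[
\sim\ (\RR-\ff_-)+\tfrac12(\ff_++\ff_-)-\tfrac12(\ff_+-\ff_-)=\RR.
\]
The sequence $c(m)$ is bounded. Differentiating twice the integral for $\Psi$ and the partial fraction series for $\psi$ therefore yields
\[
\Psi\sim\sum_{m\ge0}c(m)[-m],\qquad(2s-1)\psi(s)\sim\sum_{m\ge0}(2m+1)[-m],
\]
and $\psi(s-\frac12)\sim\dv\Gamma(s-\frac12)$. Comparison with~\eqref{eq:divXi} shows that $Z'/Z\sim\dv\Xi$, and Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\end{document}
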